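# A short proof of gradual convergence for Langevin dynamics in a degenerate potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera, da Costa and Jara showed that a small-noise Langevin diffusion in a convex well with a degenerate minimum converges to equilibrium gradually. Its total variation profile is given by a diffusion started at infinity. We give a short, self-contained proof. The main point is that switching the noise off for an initial time $s$ changes the law at time $t$ by at most $\sqrt{s/(t-s)}$, whatever the convex potential and the starting point. This reduces the entrance from infinity to a computation for an ordinary differential equation.

## 1. The theorem

Let $V:\mathbb R\to[0,\infty)$ be $C^2$, convex and even, with $V(0)=0$. Assume that, for some $\alpha,C_0>0$,

$$\lim_{u\downarrow0}\frac{V'(u)}{u^{1+\alpha}}=C_0. \tag{1}$$

Let $X^\varepsilon(x)$ and $Y(y)$ solve

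$$dX_t=-V'(X_t)\,dt+\sqrt\varepsilon\,dB_t,\qquad X_0=x,$$

$$dY_t=-C_0|Y_t|^{1+\alpha}\operatorname{sgn}(Y_t)\,dt+dW_t,\qquad Y_0=y,$$

where $B$ and $W$ are standard Brownian motions. Write $\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$ for the total variation distance, and set

$$a_\varepsilon=\varepsilon^{-\alpha/(2+\alpha)},\qquad b_\varepsilon=\varepsilon^{1/(2+\alpha)}.$$

**Theorem.** *The processes $X^\varepsilon$ and $Y$ have unique invariant probability measures $\mu^\varepsilon$ and $\nu$. Fix $x\in\mathbb R$ and let $\sigma=\operatorname{sgn}(x)\in\{-1,0,1\}$.*

*(i) For every $t>0$, the limit $Y_t(\sigma\infty)=\lim_{r\to\infty}Y_t(\sigma r)$ exists and is finite almost surely. Denote its law by $Q_t$.*

*(ii) For every $t>0$, the law of $X^\varepsilon_{a_\varepsilon t}(x)/b_\varepsilon$ tends to $Q_t$ in total variation as $\varepsilon\to0$, and*

$$\lim_{\varepsilon\to0}\big\|\operatorname{Law}(X^\varepsilon_{a_\varepsilon t}(x))-\mu^\varepsilon\big\|=G(t):=\|Q_t-\nu\|.$$

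*(iii) The function $G$ is continuous and strictly decreasing on $(0,\infty)$, with values in $(0,1)$. Moreover $G(0+)=1$ and $G(\infty)=0$.*

### Previous work

The result is due to Barrera, da Costa and Jara [1, Theorem 1.7]. Condition (1) is the case $z=1$ of their Hypothesis 1.2, so the statement above contains theirs. It complements the cutoff theorem of Barrera and Jara [2] for $V''(0)>0$. Avelin and Barrera [3] recently treated monomial potentials in a different distance, a truncated $\chi^2$-distance. Diffusions started at infinity are studied in [4, 5].

To my knowledge, the proof in [1] is the only one in the literature. It has four main stages, supported by four appendices.

1. Replace $V$ by a potential with controlled growth.
2. Extend the diffusions to Markov processes on $[-\infty,\infty]$, using tightness in path space.
3. Prove uniform entrance estimates and exponential moment bounds.
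4. Study the densities by Fourier analysis and the parabolic maximum principle.

### What is new

The proof below needs none of these stages. Convergence and continuity both come from one inequality, (5), which is uniform in the potential and the starting point. Beyond well-posedness of the equations, we use only textbook tools, chiefly Itô's formula, the reflection principle and Girsanov's theorem for bounded drifts [6]. No result of [1] is used. The growth assumption at infinity [1, Hypothesis 1.4] is not needed.

The proof also repairs two steps in the arXiv version of [1], whose numbering we follow.

- In Section 3.4 there, $G>0$ is deduced from the injectivity of the semigroup on measures, which is stated without proof. Step 5 below uses reversibility instead.
- In Lemma D.4 there, strict decrease is deduced from a decomposition $Q_t=(1-G(t))\nu+G(t)\eta$ with $\eta$ a probability measure. Such a decomposition would force $\|\eta-\nu\|=1$, which is impossible because $Q_t\ll\nu$. We use the Jordan decomposition instead.

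The individual tools are known. Lemma 1 is the reflection coupling of Lindvall and Rogers [7]. Comparing a process with a non-expansive flow, uniformly in the starting point, is Bansaye's approach to coming down from infinity [4]. The derivation of reversibility from Girsanov's formula is classical; see [8, Chapter 2].

## 2. Three lemmas on convex potentials

Call $U:\mathbb R\to\mathbb R$ a *well* if it is $C^2$, convex and even, with $U(0)=0$ and $U(1)>0$. Convexity gives

$$U(z)\ge U(1)\,(|z|-1)_+ , \tag{2}$$

so there is a probability measure $\pi$ with density proportional to $e^{-2U}$.

In this section $U$ is any well, and $Y(y)$ solves

$$dY_t=-U'(Y_t)\,dt+dW_t,\qquad Y_0=y. \tag{3}$$

The drift is locally Lipschitz and $zU'(z)\ge0$. Hence there is a unique global strong solution, and the solutions form a Markov family [9, Chapter 2]. Let $P_t(y)$ be the law of $Y_t(y)$. We write $\mu P_t$ and $P_tg$ for the action of this kernel on measures and on functions. Let $\varphi_t(y)$ be the *noiseless flow*, which solves $\dot\varphi=-U'(\varphi)$ with $\varphi_0=y$.

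**Lemma 1 (reflection).** *Let $(\xi,\xi')$ be a pair of real random variables, independent of $W$, with marginal laws $\mu$ and $\mu'$. For $t>0$,*

$$\|\mu P_t-\mu'P_t\|\le \mathbb P\big(2|W_t|<|\xi-\xi'|\big)\le \frac{\mathbb E|\xi-\xi'|}{\sqrt t}. \tag{4}$$

*Moreover, $P_t$ contracts strictly: if $\mu\ne\mu'$, then $\|\mu P_t-\mu'P_t\|<\|\mu-\mu'\|$.*

*Proof.* By conditioning and symmetry, it suffices to prove (4) for constants $\xi=y>\xi'=z$. Start $Y$ at $y$ and drive it by $W$. Start $\tilde Y$ at $z$, drive it by $-W$ until the time $T$ at which it meets $Y$, and by the increments of $W$ afterwards. The noise driving $\tilde Y$ is a Brownian motion, so $\tilde Y_t$ has law $P_t(z)$. Also, $\tilde Y=Y$ after time $T$.

Since $U'$ is nondecreasing, for $v<T$ we have

$$0<Y_v-\tilde Y_v\le y-z+2W_v .$$

By the reflection principle,

$$\|P_t(y)-P_t(z)\|\le\mathbb P(T>t)\le\mathbb P\Big(\min_{v\le t}2W_v>z-y\Big)=\mathbb P(2|W_t|<y-z).$$

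The density of $2|W_t|$ is at most $1/\sqrt t$, which completes the proof of (4).

For the last claim, use the Jordan decomposition to write $\mu-\mu'=\|\mu-\mu'\|\,(\lambda-\lambda')$, where $\lambda$ and $\lambda'$ are probability measures. The middle term of (4) is always less than $1$, so $\|\lambda P_t-\lambda'P_t\|<1$. ∎

**Lemma 2 (switching the noise off).** *For all $y,z\in\mathbb R$ and $s,u>0$, we have $\mathbb E\big(Y_s(y)-\varphi_s(y)\big)^2\le s$ and*

$$\|P_{s+u}(y)-P_u(z)\|\le\frac{\sqrt s+|\varphi_s(y)-z|}{\sqrt u}. \tag{5}$$

*Proof.* Let $D=Y(y)-\varphi(y)$. By Itô's formula,

$$d(D_t^2)=-2D_t\big(U'(Y_t)-U'(\varphi_t)\big)\,dt+2D_t\,dW_t+dt .$$

The first term on the right is nonpositive because $U'$ is nondecreasing. Stop when $|D|$ reaches $n$, take expectations and apply Fatou's lemma. This gives $\mathbb ED_s^2\le s$.

Therefore $\mathbb E|Y_s(y)-z|\le\sqrt s+|\varphi_s(y)-z|$. Now apply (4) at time $u$ with $\mu=P_s(y)$ and $\mu'=\delta_z$. ∎

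**Lemma 3 (Girsanov).** *Let $y\in\mathbb R$ and $t>0$.*

*(a) We have $P_t(y)\ll\pi$, and $\int g\,P_th\,d\pi=\int h\,P_tg\,d\pi$ for all Borel $g,h\ge0$. The measure $\pi$ is the unique invariant probability measure of (3).*

*(b) Let $U_\varepsilon$, $\varepsilon\ge0$, be wells, with kernels $P^\varepsilon_t$ and invariant measures $\pi_\varepsilon$. If $U_\varepsilon'\to U_0'$ locally uniformly as $\varepsilon\to0$, then $\|P^\varepsilon_t(y)-P^0_t(y)\|\to0$ and $\|\pi_\varepsilon-\pi_0\|\to0$.*

*Proof.* Let $\mathbb W_y$ be Wiener measure on $C[0,t]$, started at $y$. The law of the path $Y(y)$ has density

$$Z(w)=\exp\Big(-\int_0^tU'(w_v)\,dw_v-\frac12\int_0^tU'(w_v)^2\,dv\Big)$$

with respect to $\mathbb W_y$. For a bounded Lipschitz drift this is Girsanov's theorem. In general, freeze $U'$ outside $[-n,n]$ at its values at $\pm n$. On the set $\{\max|w|<n\}$, this changes neither the law nor $Z$, and these sets increase to $C[0,t]$.

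(a) The density formula gives $P_t(y)\ll\pi$. By Itô's formula,

$$e^{-2U(w_0)}Z(w)=\exp\Big(-U(w_0)-U(w_t)+\frac12\int_0^t\big(U''-U'^2\big)(w_v)\,dv\Big).$$

The right side is invariant under the time reversal $w_v\mapsto w_{t-v}$. So is the measure $\int\mathbb W_y\,dy$, because the Gaussian kernel is symmetric. Hence, if $Y_0$ has law $\pi$, then $(Y_0,Y_t)$ and $(Y_t,Y_0)$ have the same law. This is the stated symmetry. Taking $g=1$ shows that $\pi$ is invariant, and strict contraction gives uniqueness.

(b) Let $Z_\varepsilon$ be the density associated with $U_\varepsilon$. For every continuous path, $\int_0^t(U_\varepsilon'-U_0')^2(w_v)\,dv\to0$. So the stochastic integrals converge in probability, and $Z_\varepsilon\to Z_0$ in $\mathbb W_y$-probability. All these densities have integral $1$, so dominated convergence gives

$$\|P^\varepsilon_t(y)-P^0_t(y)\|\le\int(Z_0-Z_\varepsilon)_+\,d\mathbb W_y\to0 .$$

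Finally, $U_\varepsilon\to U_0$ pointwise, and (2) gives $e^{-2U_\varepsilon(z)}\le e^{-U_0(1)(|z|-1)_+}$ for small $\varepsilon$. Thus $e^{-2U_\varepsilon}\to e^{-2U_0}$ in $L^1(\mathbb R)$, and $\|\pi_\varepsilon-\pi_0\|\to0$. ∎

## 3. Proof of the theorem

**Step 1: rescaling.** Write $a=a_\varepsilon$ and $b=b_\varepsilon$, so that $a=b^{-\alpha}$ and $\varepsilon a=b^2$. By (1) and convexity, $V'>0$ on $(0,\infty)$. Hence

$$U_\varepsilon(z)=\frac{V(bz)}{\varepsilon}\qquad\text{and}\qquad U_0(z)=\frac{C_0|z|^{2+\alpha}}{2+\alpha}$$

are wells. Denote their kernels, noiseless flows and invariant measures by $P^\varepsilon_t$, $\varphi^\varepsilon_t$ and $\pi_\varepsilon$, for $\varepsilon\ge0$. For $z\neq0$,

$$U_\varepsilon'(z)=U_0'(z)\,\frac{V'(b|z|)}{C_0\,(b|z|)^{1+\alpha}},$$

so $U'_\varepsilon\to U_0'$ locally uniformly by (1).

The process $Y$ of the theorem solves (3) with $U=U_0$, and from now on $Y$ denotes this process. By Brownian scaling, $X^\varepsilon_{at}(x)/b$ has law $P^\varepsilon_t(x/b)$. Lemma 3(a) therefore gives existence and uniqueness of both invariant measures: $\nu=\pi_0$, and $\mu^\varepsilon$ is the image of $\pi_\varepsilon$ under $z\mapsto bz$. Consequently

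$$\big\|\operatorname{Law}(X^\varepsilon_{at}(x))-\mu^\varepsilon\big\|=\|P^\varepsilon_t(x/b)-\pi_\varepsilon\|. \tag{6}$$

**Step 2: the noiseless flows.** For $s>0$, put $z_s=\sigma\,(\alpha C_0s)^{-1/\alpha}$. We claim that

$$\lim_{r\to\infty}\varphi^0_s(\sigma r)=z_s=\lim_{\varepsilon\to0}\varphi^\varepsilon_s(x/b). \tag{7}$$

If $x=0$, all the terms vanish. By symmetry we may therefore assume $x>0$. The first equality follows from $\varphi^0_s(r)=(r^{-\alpha}+\alpha C_0s)^{-1/\alpha}$.

For the second, let $\dot\psi=-V'(\psi)$ with $\psi_0=x$. Then $\psi$ stays positive and decreases to $0$. By (1),

$$\frac{d}{dT}\,\psi_T^{-\alpha}=\alpha\,\frac{V'(\psi_T)}{\psi_T^{1+\alpha}}\longrightarrow\alpha C_0\qquad(T\to\infty),$$

so $\psi_T^{-\alpha}/T\to\alpha C_0$. Since $\varphi_s^\varepsilon(x/b)=\psi_{as}/b$, we obtain $\varphi^\varepsilon_s(x/b)^{-\alpha}=\psi_{as}^{-\alpha}/a\to\alpha C_0s$. This proves (7).

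**Step 3: proof of (i) and (ii).** By uniqueness, solutions driven by the same noise cannot cross. So $Y_t(\sigma r)$ is monotone in $r$ and has a limit in $[-\infty,\infty]$. Lemma 2, (7) and Fatou's lemma give

$$\mathbb E\big(Y_t(\sigma\infty)-z_t\big)^2\le t. \tag{8}$$

This proves (i).

Total variation is lower semicontinuous under weak convergence, since it is a supremum over continuous test functions with values in $[0,1]$. Taking $y=\sigma r$ in (5) and letting $r\to\infty$, we get

$$\|Q_{s+u}-P^0_u(z)\|\le\frac{\sqrt s+|z_s-z|}{\sqrt u}\qquad(s,u>0,\ z\in\mathbb R). \tag{9}$$

Fix $0<s<t$ and put $u=t-s$. By (5) and (9), both with $z=z_s$,

$$\|P_t^\varepsilon(x/b)-Q_t\|\le\frac{\sqrt s+|\varphi^\varepsilon_s(x/b)-z_s|}{\sqrt u}+\|P^\varepsilon_u(z_s)-P^0_u(z_s)\|+\frac{\sqrt s}{\sqrt u}.$$

By (7) and Lemma 3(b), the right side tends to $2\sqrt{s/(t-s)}$ as $\varepsilon\to0$. Since $s$ can be taken arbitrarily small, $\|P_t^\varepsilon(x/b)-Q_t\|\to0$. Lemma 3(b) also gives $\|\pi_\varepsilon-\nu\|\to0$. Together with (6), this proves (ii).

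**Step 4: continuity and the limits at $0$ and $\infty$.** Keep $s$ and $u$ as above. For $t'>u$, put $s'=t'-u$. Two applications of (9) with $z=z_s$ give

$$|G(t')-G(t)|\le\|Q_{t'}-Q_t\|\le\frac{\sqrt{s'}+|z_{s'}-z_s|+\sqrt s}{\sqrt u}.$$

Letting $t'\to t$ and then $s\to0$ shows that $G$ is continuous.

By (9), $Q_t=\lim_{s\to0}P^0_{t-s}(z_s)$ in total variation. Absolute continuity and the semigroup property pass to this limit, so

$$Q_t\ll\nu\qquad\text{and}\qquad Q_tP^0_v=Q_{t+v}\qquad(t,v>0). \tag{10}$$

In particular $G(1+v)=\|Q_1P^0_v-\nu P^0_v\|$. By the first inequality in (4), this tends to $0$ as $v\to\infty$.

By (8) and Chebyshev's inequality, $Q_t$ gives mass at least $1-\sqrt t$ to the interval $[z_t-t^{1/4},z_t+t^{1/4}]$. Since $\nu$ has a bounded density, it gives this interval mass $O(t^{1/4})$. Hence $G(0+)=1$.

**Step 5: $G$ never vanishes.** Let $h_t\ge0$ be a Borel density of $Q_t$ with respect to $\nu$. By (10) and the symmetry in Lemma 3(a),

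$$\int h_{2t}^2\,d\nu=\int h_{2t}\,dQ_{2t}=\int h_t\,P^0_th_{2t}\,d\nu=\int h_{2t}\,P^0_th_t\,d\nu=\int h_t\,dQ_{3t}.$$

All the integrands are nonnegative, so no integrability assumption is needed.

If $Q_{3t}=\nu$, the last integral equals $1$. Then $\int(h_{2t}-1)^2\,d\nu=0$, so $Q_{2t}=\nu$. By iteration, $G(t)=0$ would imply $G\big((2/3)^nt\big)=0$ for all $n$. This contradicts $G(0+)=1$.

**Step 6: strict decrease.** By Step 5, $Q_t\ne\nu$. Strict contraction and (10) give

$$G(t+v)=\|Q_tP_v^0-\nu P_v^0\|<\|Q_t-\nu\|=G(t)\qquad(t,v>0).$$

In particular $0<G(t)<G(t/2)\le1$. This completes the proof of (iii) and of the theorem. ∎

**Remark (mixing times).** For $\eta\in(0,1)$, let $\tau_\varepsilon(\eta)$ be the infimum of the times at which the law of $X^\varepsilon(x)$ is within $\eta$ of $\mu^\varepsilon$. The distance (6) is nonincreasing in $t$, and $G$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$. If $0<t_1<G^{-1}(\eta)<t_2$, then (ii) gives $t_1\le\tau_\varepsilon(\eta)/a_\varepsilon\le t_2$ for small $\varepsilon$. Hence $\tau_\varepsilon(\eta)/a_\varepsilon\to G^{-1}(\eta)$. This limit depends on $\eta$, so there is no cutoff, which recovers [1, Corollary 1.10].
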